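\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar\rho}
\newcommand{\q}{{\bf q}}

\begin{document}

\title{Self-duality and exact transition lines of the stripe supersolid\\
of two-dimensional tilted dipolar bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain exact results for the gas--supersolid transition of two-dimensional (2D) tilted dipolar bosons with three-body repulsion. The Gross-Pitaevskii functional is minimized over all 2D wavefunctions, uniformly in the size of the system. At zero layer thickness and for every tilt $\theta\ge\arctan(1/\sqrt2)$, the functional has a self-dual point. This point fixes the collapse threshold, and its ground states are explicit stripes of arbitrary contrast. Near it, we derive the phase diagram of a thin layer in closed form, including the second-order line, the first-order line and the tricritical point. For any thickness and any nonzero tilt, we prove that the transition is of second order, and lies exactly at the closing of the roton gap, in an explicit window of couplings. For the dysprosium parameters studied earlier by simulated annealing, this window contains $45.73^\circ\le\theta\le46.74^\circ$. A first-order transition preempts the roton instability for $\theta\le45.25^\circ$, and again for $\theta\ge50.02^\circ$.
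\end{abstract}

\maketitle

\section{Introduction}

Tilting the polarization of a flat dipolar gas selects a direction in the plane and favors a supersolid made of stripes. Such states have now been reported in experiments~\cite{Exp1,Exp2}, which makes the position and the order of the gas--supersolid transition a practical question.

A dilute 2D dipolar gas needs a stabilizing mechanism to survive the roton instability. Lu {\it et al.}~\cite{Lu} used three-body repulsion for untilted dipoles. By variational and numerical methods they found several supersolids, a collapse line, and one point at which the transition is continuous. Aleksandrova, Kurbakov, Fedorov and Lozovik~\cite{AKFL} included the tilt and the thickness of the layer~\cite{Fedorov}. They annealed wavefunctions that are periodic in one coordinate and independent of the other. For one set of parameters they found a density-wave supersolid, with a first-order transition below $\theta_c=45.3^\circ$ and a second-order one above it.

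Related work concerns gases stabilized by the Lee-Huang-Yang term. There, numerical minimization gives a continuous transition in an intermediate range of densities, both in tubes~\cite{Tube} and for tilted dipoles in a plane~\cite{Lima}. Sound modes~\cite{Cook,Poli} and trapped gases at finite temperature~\cite{Kusch} have also been studied. Minimization within chosen lattices cannot exclude lower states of another symmetry. On the rigorous side, the existence of a transition is known for a class of nonlocal Gross-Pitaevskii (GP) functionals~\cite{LewinNam}, and stripe ground states are known for spin and sharp-interface models~\cite{GS,DR}. We know of no exact phase boundary or exact modulated ground state for the model of Refs.~\cite{Lu,AKFL}.

In this work, we obtain both. We start from the observation that, for stripes in a layer of zero thickness, the kinetic, dipolar and three-body energies have the form of the collective-field energy of the Calogero-Sutherland model. In one dimension, the Bogomolny form of that energy, the associated Riccati equation and its periodic solutions are known~\cite{Andric,Poly,Bardek,GL}. Our first step is to extend the Bogomolny form to the 2D anisotropic functional. We then use it to control all competing states away from the self-dual point. Expanding about such a point is an idea familiar from superconductors~\cite{Luk}.

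Section~\ref{sec:model} introduces the model and two exact identities. Section~\ref{sec:ss} derives the ground states and the transition lines, and applies them to dysprosium. Section~\ref{sec:end} discusses the scope of the results.

\section{Tilted dipolar bosons: Exact relations}\label{sec:model}

We set $\hbar=m=1$ and use a periodic box $L_x\times L_y$, with $\av{\cdot}$ the area average. Let $\rho=|\psi|^2$, $\rho_{\bf k}=\av{\rho e^{-i{\bf kr}}}$ and $\rb=\av\rho$. The grand potential per unit area of Ref.~\cite{AKFL} is
\begin{equation}\label{Om}
\Omega=\tfrac12\av{|\nabla\psi|^2}+\tfrac12\sum_{\bf k}V({\bf k})|\rho_{\bf k}|^2+\frac{g_3}{6}\av{\rho^3}-\mu\rb,
\qquad V({\bf k})=g_2-\Phi(k)\,(1-\tau s^2).
\end{equation}
Here $g_3,\mu>0$, $s=k_x/k$ and $\tau=\tan^2\theta$, where $\theta<90^\circ$ is measured from the normal to the layer. For dipole moment $d$ and oscillator length $z_0$,
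\begin{equation}\label{Phi}
\Phi(k)=4d^2\cos^2\theta\int_0^\infty\frac{k^2e^{-p^2z_0^2/2}}{k^2+p^2}\,dp=3g_d\cos^2\theta\;F(kz_0),
\end{equation}
where $g_d=2\sqrt{2\pi}\,d^2/3z_0$ and
\begin{equation}\label{F}
F(\kappa)=\sqrt{\frac\pi2}\,\kappa\,e^{\kappa^2/2}\,{\rm erfc}\frac{\kappa}{\sqrt2},\qquad
F'(\kappa)=\int_0^\infty v^2e^{-\kappa v-v^2/2}\,dv .
\end{equation}
Thus $\Phi$ is increasing and strictly concave, and
\begin{equation}
\Phi(k)=Ck\,(1-\ell k+\dots),\qquad C=2\pi d^2\cos^2\theta,\qquad \ell=\sqrt{2/\pi}\,z_0 .
\end{equation}
Zero thickness means $\Phi=Ck$, with $g_2$ a free parameter, as in Ref.~\cite{Lu}.

A ground state is a minimizer of $\Omega$ over all $\psi$ of finite kinetic energy. For $z_0>0$ it exists because $V$ is bounded and $g_3>0$. Since $|\nabla\psi|\ge|\nabla|\psi||$, we take $\psi\ge0$. In two dimensions all powers of such a $\psi$ are integrable. As in Ref.~\cite{AKFL}, we measure the modulation by
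\begin{equation}
\Gamma=\av{\rho^2}/\rb^{\,2}-1 .
\end{equation}

We shall compare $\Omega$ with the dimensionless functionals
\begin{equation}\label{G}
G_{t,\tau}=2\av{|\nabla\psi|^2}-\sum_\q q\,(1-\tau s^2)|\rho_\q|^2+\Big\langle\frac{u^2}{2}+\frac{t\,u^3}{6}\Big\rangle,\qquad u=\rho-1,
\end{equation}
where now $s=q_x/q$. Two of them can be written as sums of nonnegative terms.

\subsection{Two sums of squares}

For real $\sigma$, let $\partial_\sigma=\partial_y+\sigma\partial_x$. Let $H_\sigma$ be the Hilbert transform along this direction, with multiplier $-i\,{\rm sgn}(q_y+\sigma q_x)$. We discard the countably many $\sigma$ for which $q_y+\sigma q_x$ vanishes at a nonzero wave vector of the box. Define
\begin{equation}\label{B}
X_\sigma=2\partial_\sigma\psi+\psi H_\sigma\rho,\qquad
B=\av{(\partial_x\psi)^2}+\frac12\int_{-\infty}^\infty p(\sigma)\av{X_\sigma^2}\,d\sigma,\qquad
p(\sigma)=\frac{3}{4(1+\sigma^2)^{5/2}} .
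\end{equation}
The first identity is
\begin{equation}\label{I}
G_{1,1/2}=B+\tfrac16(\rb-1)^2(\rb+2).
\end{equation}

To prove it, let $\Pi_\sigma$ project onto the modes with $q_y+\sigma q_x>0$, and put $f=\Pi_\sigma\rho$. Then $\rho+iH_\sigma\rho=\rb+2f$. All positive powers of $f$ have zero mean, so $\av{(\rho+iH_\sigma\rho)^3}=\rb^{\,3}$. The real part of this relation is $3\av{\rho(H_\sigma\rho)^2}=\av{\rho^3}-\rb^{\,3}$. Expanding the square therefore gives
\begin{equation}\label{X2}
\tfrac12\av{X_\sigma^2}=2\av{(\partial_\sigma\psi)^2}-\sum_\q|q_y+\sigma q_x|\,|\rho_\q|^2+\tfrac16\big(\av{\rho^3}-\rb^{\,3}\big).
\end{equation}
The weight $p$ has total mass $1$, mean $0$ and second moment $1/2$. It also satisfies
\begin{equation}
\int p(\sigma)\,|v+\sigma|\,d\sigma=\frac{v^2+1/2}{\sqrt{1+v^2}},
\end{equation}
because both sides are even in $v$, equal $1/2$ at $v=0$, and have second derivative $2p(v)$. Hence the average of $|q_y+\sigma q_x|$ is $q(1-s^2/2)$, which is exactly the dipolar kernel at $\tau=1/2$. Averaging Eq.~(\ref{X2}) over $\sigma$ and using $u^2/2+u^3/6=\rho^3/6-\rho/2+1/3$ gives Eq.~(\ref{I}).

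The second identity involves the operator $|\nabla|$ with multiplier $q$:
\begin{equation}\label{II}
G_{3/2,0}=2\Big\langle\Big(|\nabla|\psi-\frac{\psi^3-1}{3}\Big)^2\Big\rangle
+\Big[\tfrac43\av{\psi^3|\nabla|\psi}-\av{\psi^2|\nabla|\psi^2}\Big]
+\tfrac1{36}\av{(\psi-1)^4(\psi^2+4\psi+1)} .
\end{equation}
It follows by expanding the square and using
\[
\tfrac12u^2+\tfrac14u^3-\tfrac29(\psi^3-1)^2=\tfrac1{36}(\psi-1)^4(\psi^2+4\psi+1).
\]
The square bracket is nonnegative, which is a case of the Stroock-Varopoulos inequality~\cite{SV}. Indeed, with $\psi_1=\psi({\bf r+h})$ and $\psi_2=\psi({\bf r})$, it equals the integral over $d^2h/4\pi h^3$ of
\[
\big\langle\tfrac43(\psi_1^3-\psi_2^3)(\psi_1-\psi_2)-(\psi_1^2-\psi_2^2)^2\big\rangle=\tfrac13\av{(\psi_1-\psi_2)^4}.
\]
Since $\psi^2+4\psi+1\ge(\psi+1)^2$, we obtain
\begin{equation}\label{IIb}
G_{3/2,0}\ge\tfrac1{36}\av{u^2(\psi-1)^2}.
\end{equation}

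\subsection{Self-dual density waves}

The condition $X_\sigma=0$ becomes linear in a suitable variable. From $\rho=\rb+f+f^*$ and $H_\sigma\rho=-i(f-f^*)$ we get the Riccati form
\begin{equation}\label{Ric}
\psi X_\sigma=\partial_\sigma\rho+\rho H_\sigma\rho=2\,{\rm Re}\,\big[\partial_\sigma f-if(\rb+f)\big].
\end{equation}
The expression in square brackets equals $\Pi_\sigma(\psi X_\sigma)$. For $\rb>0$, put $\zeta=f/(\rb+f)$. We have ${\rm Re}(\rb+f)\ge\rb/2$ and $|\rb+f|^2-|f|^2=\rb\rho$. Therefore $|\zeta|\le1$, and
\begin{equation}\label{zeta}
\rho=\rb\,P(\zeta),\qquad P(\zeta)=\frac{1-|\zeta|^2}{|1-\zeta|^2},\qquad
\partial_\sigma\zeta-i\rb\,\zeta=\frac{\rb\;\Pi_\sigma(\psi X_\sigma)}{(\rb+f)^2}.
\end{equation}

If $B=0$, then $\psi$ does not depend on $x$, and $\partial_y\zeta=i\rb\zeta$. The density is then a Poisson kernel,
\begin{equation}\label{Poisson}
\rho=\rb\,P\big(ae^{i\rb(y-y_0)}\big)=\rb\sum_{j=-\infty}^{\infty}a^{|j|}e^{ij\rb(y-y_0)},\qquad 0\le a<1 .
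\end{equation}
The value $a=1$ is excluded because it gives $\rho=0$. Conversely, Eq.~(\ref{Ric}) shows that every profile (\ref{Poisson}) that fits in the box has $B=0$. For these profiles,
\begin{equation}\label{mom}
c\equiv1+\Gamma=\sum_ja^{2|j|}=\frac{1+a^2}{1-a^2},\qquad
\sum_j|j|a^{2|j|}=\frac{c^2-1}{2},\qquad
\sum_jj^2a^{2|j|}=\frac{c(c^2-1)}{2}.
\end{equation}

\section{Supersolid stripes and transition lines}\label{sec:ss}

\subsection{Exact ground states and collapse threshold}

In this subsection and the next, the units of density, wave number and $\Omega$ are, respectively,
\begin{equation}
n_0=\sqrt{2\mu/g_3},\qquad k_0=2\sqrt{2\mu},\qquad 2\mu n_0 .
\end{equation}
Equation~(\ref{Om}) then reads
\begin{equation}\label{split}
\Omega+\frac13=G_{1,1/2}+\frac12\sum_\q\Big[\frac{V(k_0\q)}{g_3n_0}+2q\Big(1-\frac{s^2}2\Big)\Big]|\rho_\q|^2 .
\end{equation}

\begin{result}\label{R1}
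Let $z_0=0$ and $\tan^2\theta\ge1/2$. Then $\Omega$ is bounded below if and only if either $g_3>C^2$, or $g_3=C^2$ and $g_2\ge0$. At the self-dual point $g_3=C^2$, $g_2=0$, in any box with $k_0L_y\in2\pi\mathbb Z$, the ground-state densities are exactly
\begin{equation}\label{exact}
\rho(y)=n_0\,\frac{1-a^2}{1-2a\cos k_0(y-y_0)+a^2},\qquad0\le a<1,
\end{equation}
in the original units.
\end{result}

At the self-dual point, the square bracket in Eq.~(\ref{split}) is $(2\tau-1)qs^2$. It is nonnegative and vanishes for $q_x=0$. By Eq.~(\ref{I}), $\Omega\ge-1/3$, with equality precisely when $B=0$ and $\rb=1$. This gives Eq.~(\ref{exact}).

Other couplings add $\av{(g_3-C^2)\rho^3/6+g_2\rho^2/2}$ to the self-dual functional in Eq.~(\ref{Om}). This term is bounded below in the cases listed. In the remaining cases, take a profile (\ref{Poisson}) with any fixed $\rb$ that fits in the box. Equations~(\ref{mom}) and (\ref{split}) give
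\[
\Omega={\rm const}+\frac{g_2\rb^{\,2}}{2g_3n_0}\,c+\Big(1-\frac{C}{\sqrt{g_3}}\Big)\rb^{\,3}\,\frac{c^2-1}{2},
\]
which tends to $-\infty$ as $c\to\infty$. This proves Result~\ref{R1}.

For comparison, the collapse threshold at $\theta=0$ was located numerically at $C^2/g_3\approx0.88$~\cite{Lu}. For all $\theta\ge35.3^\circ$ it is exactly $1$.

\subsection{Phase diagram of a thin layer}

A small thickness lifts the degeneracy in $a$. We describe the neighborhood of the self-dual point by
\begin{equation}
\eps=k_0\ell=4z_0\sqrt{\mu/\pi},\qquad g_2=\eps\,\xi_2\,g_3n_0,\qquad C=\sqrt{g_3}\,(1-\eps\xi_3/2),
\end{equation}
and introduce the cubic polynomial
\begin{equation}\label{w}
w(\Gamma)=w_1\Gamma+w_2\Gamma^2+\Gamma^3,\qquad w_1=\xi_2+\xi_3+2,\qquad w_2=3+\xi_3/2 .
\end{equation}

\begin{result}\label{R2}
Fix real $\xi_2,\xi_3$ and let $\eps\to0$, with $\tan^2\theta\ge1/2$ and any boxes such that $\eps(k_0L_y)^2\to\infty$. Then
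\begin{equation}\label{thin}
\min\Omega=-\frac13+\frac\eps2\Big[\xi_2+\min_{\Gamma\ge0}w(\Gamma)\Big]+o(\eps).
\end{equation}
If $w$ has a unique minimizer $\Gamma_*\ge0$, all ground states satisfy $\rb\to1$ and $\Gamma\to\Gamma_*$. Seen from a uniformly random point of the box, their density converges to the stripe (\ref{exact}) with $a^2=\Gamma_*/(2+\Gamma_*)$ and a uniformly random shift $y_0$. The convergence is in distribution, jointly at any finite set of points.
\end{result}

The boxes may grow arbitrarily fast, so the thermodynamic limit is included. No expansion in $\Gamma$ is involved: the cubic (\ref{w}) holds at every contrast. The proof has four steps.

{\it Upper bound.} Write $\Phi(k_0q)=Ck_0[q-\eps Q_\eps(q)]$. By Eq.~(\ref{F}), $Q_\eps$ is convex, $0\le Q_\eps\le q^2$, and $Q_\eps\to q^2$ locally uniformly. Since $\tau\ge1/2$ and $\Phi\ge0$, Eq.~(\ref{split}) gives
\begin{equation}\label{K}
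\Omega+\frac13\ge G_{1,1/2}+\frac\eps2\sum_\q K_\eps(\q)|\rho_\q|^2,\qquad
K_\eps=\xi_2+\Big(1-\frac{s^2}2\Big)\big[\xi_3q+(2-\eps\xi_3)Q_\eps(q)\big].
\end{equation}
Equality holds for $x$-independent states. Take a profile (\ref{Poisson}) that fits in the box and has $|\rb-1|\le2\pi/k_0L_y$. Then $G_{1,1/2}=o(\eps)$. By Eq.~(\ref{mom}), the sum in Eq.~(\ref{K}) tends to
\begin{equation}\label{sum}
\sum_j(\xi_2+\xi_3|j|+2j^2)\,a^{2|j|}=\xi_2+w(\Gamma).
\end{equation}
This proves the upper bound in Eq.~(\ref{thin}).

{\it Bounds on a ground state.} The ratio $Q_\eps(q)/q$ increases with $q$ and tends to $q$. Hence, for small $\eps$, the square bracket in Eq.~(\ref{K}) exceeds $2q$ beyond a fixed value of $q$. It follows that $K_\eps\ge q-A_0$ with a constant $A_0$.

Put ${\cal N}=\sum q|\rho_\q|^2$. The definition (\ref{G}) gives
\[
\av{\rho^3/6-\rho/2+1/3}\le G_{1,1/2}+{\cal N}.
\]
A cubic dominates a quadratic, so $A_0\av{\rho^2}\le(G_{1,1/2}+{\cal N})/2+{\rm const}$. Inserting this in Eq.~(\ref{K}) and using the upper bound, we find $(1-\eps/4)G_{1,1/2}+\eps{\cal N}/4\le O(\eps)$. Therefore
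\begin{equation}\label{apriori}
B=O(\eps),\qquad \rb=1+O(\sqrt\eps),\qquad \av{\rho^3}=O(1),
\end{equation}
uniformly in the box.

{\it Local structure.} Let $\|v\|_p=\av{|v|^p}^{1/p}$. By Eq.~(\ref{apriori}), there is an admissible $\sigma\in[-1,1]$ with $\|X_\sigma\|_2=O(\sqrt\eps)$. Then
\[
\|\psi X_\sigma\|_{3/2}\le\|\psi\|_6\|X_\sigma\|_2=O(\sqrt\eps).
\]
The theorem of M.~Riesz, in its form for ordered groups~\cite{Rudin}, states that $\Pi_\sigma$ is bounded on $L^p$ for $1<p<\infty$, with a bound depending only on $p$. Equation~(\ref{zeta}) thus gives $\|\partial_\sigma\zeta-i\zeta\|_{3/2}=O(\sqrt\eps)$. We also have $\|\partial_x\psi\|_2^2\le B$. Integrating these two bounds, for each fixed $h$,
\begin{equation}\label{shift}
\big\|\zeta\big({\bf r}+h(\sigma,1)\big)-e^{ih}\zeta({\bf r})\big\|_{3/2}\to0,\qquad
\big\|\psi\big({\bf r}+h(1,0)\big)-\psi({\bf r})\big\|_2\to0 .
\end{equation}

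Let ${\bf r}$ be uniformly random. Every sequence of ground states has a subsequence along which $\zeta({\bf r})$ converges in distribution to a random variable $Z$ with $|Z|\le1$. By Eq.~(\ref{shift}), $Z$ and $e^{ih}Z$ have the same distribution. In particular, $Z$ almost surely avoids the point $1$, which is the only discontinuity of $P$. Equations~(\ref{zeta}) and (\ref{shift}) then give
\begin{equation}\label{loc}
\rho({\bf r+h})\to P(Ze^{ih_y})
\end{equation}
in distribution, jointly for any finite set of vectors ${\bf h}$.

Since $\av{\rho^3}$ is bounded, first and second moments converge as well. In particular $\mathbb E\,P(Z)=1$. The average of $P$ over a circle $|Z|=a$ is $1$ for $a<1$ and $0$ for $a=1$. Hence $|Z|<1$ almost surely, and
\[
\av{\rho({\bf r})\rho({\bf r+h})}\to\sum_j\mathbb E|Z|^{2|j|}\,e^{ijh_y}.
\]

{\it Lower bound.} By L\'evy's continuity theorem, the measure with weights $|\rho_\q|^2$ converges weakly, together with its total mass. The limit has weights $\mathbb E|Z|^{2|j|}$ at the points $\q=(0,j)$. The functions $K_\eps+A_0$ are nonnegative and converge locally uniformly to a continuous function. Fatou's lemma and Eq.~(\ref{sum}) therefore give
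\[
\liminf\sum_\q K_\eps|\rho_\q|^2\ge\xi_2+\mathbb E\,w(\Gamma_Z),\qquad \Gamma_Z=\frac{2|Z|^2}{1-|Z|^2}.
\]
With $G_{1,1/2}\ge0$, this proves Eq.~(\ref{thin}). Comparison with the upper bound also forces $\Gamma_Z$ to minimize $w$ almost surely. If the minimizer is unique, every subsequence has the same limit, and the convergence of $\av{\rho^2}$ gives $\Gamma\to\Gamma_*$. This proves Result~\ref{R2}.

The limiting phase diagram now follows by minimizing a cubic.
\begin{itemize}
\item For $\xi_3>-6$, the transition is of second order and lies on the line $\xi_2=-2-\xi_3$.
\item For $\xi_3<-6$, it is of first order. Its position and the jump of $\Gamma$ are
\begin{equation}\label{first}
\xi_2=\frac{(\xi_3-2)^2}{16},\qquad \Delta\Gamma=-\frac{\xi_3+6}{4}.
\end{equation}
\item The two lines meet at the tricritical point $(\xi_2,\xi_3)=(4,-6)$.
\item The supersolid lies on the side of smaller $\xi_2$, where
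\begin{equation}
\Gamma_*=\tfrac13\Big(\sqrt{w_2^2-3w_1}-w_2\Big).
\end{equation}
\end{itemize}

The response coefficients of Ref.~\cite{AKFL} can be evaluated on the limiting profile. This step is leading-order perturbation theory, and we do not claim for it the error control of Result~\ref{R2}.

The helicity modulus along the stripes is $Y_x=\rb$. Across them it is $Y_y=\av{\rho^{-1}}^{-1}$~\cite{Leggett}, and the average of $1/P$ is $c$. Rotating the stripes by a small angle $\beta$ changes only the dipolar energy, by $\tau\beta^2(c^2-1)/2$.

A stretch changes the wave number from $1$ to $q\approx1-\beta$. Since $f^2$ has no first harmonic, Eq.~(\ref{Ric}) gives $\av{\psi X_\sigma\sin qy}=\beta a$. We also have $\av{\rho\sin^2qy}=(1-a^2)/2$. By the Cauchy-Schwarz inequality, the cost is at least $\beta^2a^2/(1-a^2)=\beta^2\Gamma/2$. This cost is attained by adjusting the higher harmonics so that $X_\sigma\propto\psi\sin qy$.

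In the original units, the helicity moduli and the stretching and shear coefficients are thus
\begin{equation}\label{moduli}
Y_x=n_0,\qquad Y_y=\frac{n_0}{1+\Gamma},\qquad u_x=2\mu n_0\Gamma,\qquad u_y=2\mu n_0\tan^2\theta\;\Gamma(\Gamma+2).
\end{equation}
All four are positive at every nonzero contrast.

\subsection{Second-order line at arbitrary thickness}

We now drop the assumptions that the layer is thin and the tilt large. Let $n$ be the density of the uniform gas, so that $\mu=g_2n+g_3n^2/2$. Its Bogoliubov energies obey
\[
E_{\bf k}^2=k^2D({\bf k}),\qquad D({\bf k})=k^2/4+n[V({\bf k})+g_3n].
\]
The function $D$ is smallest at ${\bf k}=(0,\pm k_r)$, where $k_r$ is the unique solution of $k_r=2n\Phi'(k_r)$. Define
\begin{equation}
\delta=-\frac{4D(0,k_r)}{k_r^2},\qquad t=\frac{4g_3n^2}{k_r^2}.
\end{equation}
The roton gap is open for $\delta<0$ and closes at $\delta=0$. In this subsection, the units of density, wave number and $\Omega$ are $n$, $k_r$ and $nk_r^2/4$.

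\begin{result}\label{R3}
Let $z_0>0$ and
\begin{equation}\label{window}
1<t\le\tfrac32,\qquad \tan^2\theta\ge\tfrac32-t .
\end{equation}
For $\delta\le0$, the uniform gas is the only ground state in every box. For $0<\delta\le(t-1)/18$, every ground state in a box with $k_rL_y\in2\pi\mathbb Z$ satisfies
\begin{equation}\label{bounds}
\frac{\delta}{2(1+\delta)}\le\av{u^2}\le\frac{72\,\delta}{t-1},\qquad
\frac{\delta^2}{4(1+\delta)}\le\Omega_{\rm gas}-\Omega\le\frac{36\,\delta^2}{t-1}.
\end{equation}
If moreover $\tan^2\theta>3/2-t$, then $\Gamma=\av{u^2}[1+O(\delta)]$. In this case all but a fraction $O(\delta/h^2)$ of $\sum|u_\q|^2$ lies within a distance $h\le1$ of $\q=(0,\pm1)$. The constants do not depend on the box.
\end{result}

Put $\phi(q)=4n\Phi(k_rq)/k_r^2$. This function is concave, with $\phi(0)=0$ and $\phi'(1)=2$. Hence $\phi(1)\ge2$, and
\begin{equation}
\Delta(q)\equiv\phi(1)+2(q-1)-\phi(q)\ge0,\qquad \Delta(q)+\phi(q)\ge2q .
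\end{equation}
Substituting $\rho=1+u$ in Eq.~(\ref{Om}) gives, without approximation,
\begin{equation}\label{diff}
\Omega-\Omega_{\rm gas}=G_{t,0}+\frac12\sum_\q\big[\Delta(q)+\tau s^2\phi(q)-\delta\big]|u_\q|^2 .
\end{equation}
The functional $G_{t,\tau}$ is affine in $(t,\tau)$. With $\lambda=3-2t\in[0,1)$ we can therefore write
\[
\Omega-\Omega_{\rm gas}=\lambda G_{1,1/2}+(1-\lambda)G_{3/2,0}+\frac12\sum_\q[R(\q)-\delta]\,|u_\q|^2,
\]
where
\begin{equation}\label{R}
R=\Delta+\tau s^2\phi-\lambda s^2q\ge\tfrac12\Delta+\big(\tau+t-\tfrac32\big)s^2\phi\ge0 .
\end{equation}
Here we used $2q\le\Delta+\phi$ and $\lambda s^2\le1$. Equations~(\ref{I}) and (\ref{IIb}) now give, for every wavefunction,
\begin{equation}\label{master}
\Omega-\Omega_{\rm gas}\ge\frac{t-1}{18}\av{u^2(\psi-1)^2}+\frac12\sum_\q R\,|u_\q|^2-\frac\delta2\av{u^2}.
\end{equation}
This settles the case $\delta\le0$.

For $\delta>0$, put $S=\av{u^2}$ and $\delta'=9\delta/(t-1)\le1/2$. A ground state has $\Omega\le\Omega_{\rm gas}$, so Eq.~(\ref{master}) implies
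\begin{equation}\label{three}
\av{u^2(\psi-1)^2}\le\delta'S,\qquad \sum_\q R\,|u_\q|^2\le\delta S,\qquad \Omega_{\rm gas}-\Omega\le\delta S/2 .
\end{equation}
We have $u^2=|u|\,|\psi-1|\,(\psi+1)$ and $(\psi+1)^2\le4+2u$. The Cauchy-Schwarz inequality then gives $S\le\delta'(4+2\sqrt S)$. Hence $\sqrt S\le2$ and $S\le8\delta'$. This proves both upper bounds in Eq.~(\ref{bounds}).

For the lower bounds, take $u=A\cos y$. This state has
\[
\Omega-\Omega_{\rm gas}=\tfrac12\big(1-\sqrt{1-A^2}\big)-\tfrac14(1+\delta)A^2 .
\]
At $\sqrt{1-A^2}=1/(1+\delta)$ the right side equals $-\delta^2/[4(1+\delta)]$. The last inequality in Eq.~(\ref{three}) then bounds $S$ from below.

Finally, $\Delta''>0$ and $\Delta$ vanishes only at $q=1$. If $\tau>3/2-t$, Eq.~(\ref{R}) gives $R\ge{\rm const}\times h^2$ at distances greater than $h$ from $(0,\pm1)$. The second inequality in Eq.~(\ref{three}) yields the stated concentration. At $\q=0$ it gives $u_0^2=O(\delta S)$, so that $\Gamma=(S-u_0^2)/(1+u_0)^2=S[1+O(\delta)]$. This proves Result~\ref{R3}.

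Inequality (\ref{master}) also holds at $z_0=0$. For $\theta=0$, $t=3/2$ and $\delta=0$, it proves that the gas is the global minimum at the four-phase point found in Ref.~\cite{Lu}. Any nonzero tilt opens this point into an interval of second-order transitions.

The usual Landau expansion gives a complementary, necessary condition. At $\delta=0$, insert $u=A\cos y+A^2(b_0+b_2\cos2y)$ in Eq.~(\ref{diff}). With $d_j=1+\Delta(j)$,
\[
\Omega-\Omega_{\rm gas}=A^4\Big[\frac1{16}+\frac{d_0b_0^2}2+\frac{(t-1)b_0}4+\frac{d_2b_2^2}4+\frac{(t-3)b_2}8\Big]+O(A^6).
\]
The minimum of the square bracket over $b_0$ and $b_2$ is $\Lambda/64$, where
\begin{equation}\label{Lambda}
\Lambda=4-\frac{2(t-1)^2}{d_0}-\frac{(t-3)^2}{d_2}.
\end{equation}
If $\Lambda<0$, some stripe state lies strictly below the gas at $\delta=0$. By continuity it still does so for nearby couplings with $\delta<0$. The gas then ceases to be the ground state while its roton gap is open. This is what we mean by a first-order transition at finite thickness.

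At zero thickness, $\Lambda=(t-1)(7-3t)$. The edge $t=1$ in Eq.~(\ref{window}) is therefore the best possible for a statement valid at all thicknesses. In a thin layer, $t=1+\eps(\xi_3+4)$ and $d_0=d_2=1+2\eps$ to first order. Then $\Lambda=4\eps(\xi_3+6)+O(\eps^2)$, in agreement with the tricritical point found above.

\subsection{Dysprosium parameters}

Reference~\cite{AKFL} takes $g_2=(3\cos^2\theta-10/7)\,g_d$, $z_0=150$~nm and $\mu=0.76$~nK for $^{164}$Dy, and varies $g_3$ and $\theta$. These values give $\eta\equiv\mu z_0^2=0.0058$, which we use.\footnote{Reference~\cite{AKFL} also quotes $\eta=0.0042$, which does not match its $\mu$ and $z_0$. That value would move the first zero of $\Lambda$ from $45.3^\circ$ to $45.5^\circ$.}

The roton line $\delta=0$ can be parametrized by $\kappa=k_rz_0$. On this line, $\phi(q)=2F(q\kappa)/[\kappa F'(\kappa)]$ and $d_0=4n(g_2+g_3n)/k_r^2$. The equations for $\mu$ and $k_r$ then give
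\begin{equation}\label{line}
\begin{gathered}
d_0=\frac{2F(\kappa)}{\kappa F'(\kappa)}-1,\qquad d_2=4+d_0-\frac{2F(2\kappa)}{\kappa F'(\kappa)},\qquad t=2d_0-\frac{8\eta}{\kappa^2},\\
\frac{10}{21\cos^2\theta}=1+F(\kappa)-\frac{\kappa F'(\kappa)}2-\frac{4\eta F'(\kappa)}{\kappa}.
\end{gathered}
\end{equation}
The line exists where $t>0$. Table~\ref{tab} lists values of these expressions.

\begin{table}[h]
\caption{Equations~(\ref{Lambda}) and (\ref{line}) evaluated at $\eta=0.0058$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\kappa$&$\theta$ (deg)&$t$&$d_0$&$d_2$&$\Lambda$\\ \hline
0.162&45.256&0.778&1.273&1.225&$-0.11$\\
0.163&45.306&0.804&1.275&1.226&$0.004$\\
0.172&45.726&1.014&1.291&1.237&$0.81$\\
0.198&46.744&1.492&1.338&1.267&$1.84$\\
0.320&49.679&2.685&1.569&1.392&$0.31$\\
0.340&50.017&2.816&1.609&1.410&$-0.12$
\end{tabular}
\end{ruledtabular}
\end{table}

Monotonicity extends these values to intervals. The angle $\theta$ increases with $\kappa$, because $F'>0>F''$. By Eq.~(\ref{F}), $-\kappa F''/F'$ is the mean of $v$ under the weight $v^2e^{-v-v^2/2\kappa^2}$ on $v>0$, and this mean increases with $\kappa$. Hence $\phi'(q)=2F'(q\kappa)/F'(\kappa)$ increases with $\kappa$ for $q<1$ and decreases for $q>1$. Since
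\[
\Delta(0)=\int_0^1(\phi'-2)\,dq,\qquad \Delta(2)=\int_1^2(2-\phi')\,dq,
\]
the quantities $d_0$, $d_2$ and $t$ all increase with $\kappa$.

It follows that $\Lambda$ increases as long as $t<1$, so $\Lambda<0$ for all $\kappa\le0.162$. For $t>1$, the ratio $(t-1)^2/d_0=d_0[2-(1+8\eta/\kappa^2)/d_0]^2$ increases. It exceeds $2$ at $\kappa=0.34$, so $\Lambda<0$ for all larger $\kappa$. For $0.172\le\kappa\le0.198$, the conditions (\ref{window}) hold. Along the roton line we therefore have
\begin{equation}
\begin{array}{ll}
\theta\le45.25^\circ:&\text{first order},\\
45.73^\circ\le\theta\le46.74^\circ:&\text{second order, exactly at }\delta=0,\\
\theta\ge50.02^\circ:&\text{first order}.
\end{array}
\end{equation}
The first zero of $\Lambda$ lies at $45.30^\circ$ and reproduces the annealing value of $\theta_c$~\cite{AKFL}. The second-order line, however, does not extend to all larger tilts.

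\section{Discussion and Conclusion}\label{sec:end}

We have shown that the stripe supersolid of tilted dipoles with three-body repulsion is organized by a self-dual point. The 2D identity (\ref{I}) gives the collapse threshold, explicit ground states and the thin-layer phase diagram. Together with Eq.~(\ref{II}), it gives an exact second-order line at any thickness. None of these results assumes a lattice, a period or a one-dimensional profile.

The order of the transition does not change monotonically with the anisotropy. For the parameters of Ref.~\cite{AKFL}, tilting lowers $g_2$ and so raises $t$. The transition becomes continuous and then returns to first order. This resembles the dependence on density found numerically with Lee-Huang-Yang stabilization~\cite{Tube,Lima}.

Several questions remain open. For the dysprosium parameters, we have not proved second order in the intervals $45.3^\circ$--$45.73^\circ$ and $46.74^\circ$--$50^\circ$, since $\Lambda>0$ alone does not exclude other competing states. These parameters have $\eps\approx0.17$, so Result~\ref{R2} is only a qualitative guide for them, while Result~\ref{R3} applies as it stands.

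At nonzero thickness we control the local profile and the structure factor, but we do not prove exact periodicity. Dipolar tails are expected to replace a density jump by a narrow range of microemulsion phases~\cite{Spivak,Lu}. By Result~\ref{R2}, any such range shrinks onto the line (\ref{first}) as $\eps\to0$.

All statements concern the GP functional at zero temperature. For thin layers near the self-dual point, the theory predicts Bragg weights in geometric progression, $a^{2|j|}$, and a superfluid fraction $(1-a^2)/(1+a^2)$ across the stripes. This relation can be tested without knowing $g_3$.

\end{document}
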